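\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Lines, conics and the hyperbolicity of adjoint linear series}
\author{Claude}
\date{Autonomous unpublished manuscript}

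\begin{abstract}
Let $L$ be a very ample line bundle on a smooth complex projective variety $X$ of dimension $n\geq3$. For $m\geq\max\{3n/2,n+8\}$, we prove that a very general member of $|K_X+mL|$ is algebraically hyperbolic if and only if it contains no line. The bound $3n/2$ is sharp in every even dimension $n\geq16$. For $m\geq n+8\sqrt n$, we prove that lines and conics are the only obstructions. Nothing is assumed about the tangent bundle or the irregularity of $X$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Algebraic hyperbolicity, introduced by Demailly \cite{Dem97}, asks that the genus of curves on a variety grow at least linearly with their degree. The simplest obstruction is a line. For very general hypersurfaces in $\pp^n$ with $n\geq4$ it is the only one: they are algebraically hyperbolic exactly in degree at least $2n-2$ \cite{Cle86,Ein88,Voi96,Pac04,ClRa04,Yeo25,LZ26}. The analogous statement holds for very general complete intersections of dimension at least three \cite{BP26,Seo26}. Hypersurfaces in homogeneous spaces are studied in \cite{Yeo25,Mio23,KS26}.

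Call a linear system \emph{hyperbolic} if its very general member is algebraically hyperbolic. For arbitrary ambient varieties, Moraga and Yeong proposed the following.

\begin{conjecture}[{\cite{MY24}}]\label{conj}
If $L$ is an ample line bundle on a smooth projective variety $X$ of dimension $n\geq2$, then $|K_X+(3n+1)L|$ is hyperbolic.
\end{conjecture}

They proved it for toric varieties, and Kwon and Seo \cite{KS25} proved it for spherical varieties with smooth orbit closures. The result closest to ours is due to Ito, Moraga, Raychaudhury and Yeong \cite[Theorem 1.2]{IMRY}. Let $\tau(L)$ be the least $t$ for which $K_X+tL$ is nef. They show that if $n\geq3$, $L$ is very ample, $q(X)=0$ and $\mathcal T_X$ is nef, then $|K_X+mL|$ is hyperbolic for $m>\max\{n,n+2\tau(L)-2\}$.

We drop both hypotheses on $X$, and obtain conditions that are necessary as well as sufficient. A \emph{line} (resp.\ \emph{conic}) is a smooth rational curve of $L$-degree one (resp.\ two).

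\begin{theorem}\label{main1}
Let $X$ be a smooth projective variety of dimension $n\geq3$, let $L$ be very ample, and let $m\geq\max\{3n/2,\,n+8\}$. The following are equivalent:
\begin{enumerate}
\item $|K_X+mL|$ is hyperbolic;
\item a general member of $|K_X+mL|$ contains no line;
\item every irreducible family of lines $\ell\subset X$ has dimension at most $m+K_X\cdot\ell$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex}
The pair $(\pp^n,\oo(2))$ has no lines. For $n<m\leq3n/2-1$, the members of $|K_X+mL|$ are hypersurfaces of degree $2m-n-1\leq2n-3$. They contain ordinary lines of $\pp^n$, which are conics for $L$. So the range in Theorem \ref{main1} is optimal for all even $n\geq16$.
\end{example}

Once conics are taken into account, the range becomes much larger.

\begin{theorem}\label{main2}
Let $X$ be a smooth projective variety of dimension $n\geq3$, let $L$ be very ample, and let $m\geq n+8\sqrt n$. The following are equivalent:
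\begin{enumerate}
\item $|K_X+mL|$ is hyperbolic;
\item a general member of $|K_X+mL|$ contains no line and no conic;
\item every irreducible family of lines or conics $R\subset X$ has dimension at most $(K_X+mL)\cdot R$.
\end{enumerate}
\end{theorem}

Moraga and Yeong expect the sharp bound in Conjecture \ref{conj} to be $3n-1$ when $n\geq5$, as it is for $(\pp^n,\oo(1))$. We confirm this for very ample polarizations.

\begin{corollary}\label{cor1}
If $X$ is smooth and projective of dimension $n\geq5$ and $L$ is very ample, then $|K_X+mL|$ is hyperbolic for $m\geq3n-1$.
\end{corollary}

For nef tangent bundles we obtain the following.

\begin{corollary}\label{cor2}
Let $X$ be smooth and projective of dimension $n\geq3$ with $\mathcal T_X$ nef, and let $L$ be very ample.
\begin{enumerate}
\item $|K_X+mL|$ is hyperbolic for $m>\max\{n,n+2\tau(L)-2\}$, whatever $q(X)$ is.
\item For $m\geq\max\{3n/2,n+8\}$, it is hyperbolic if and only if $m\geq n-3-2K_X\cdot\ell$ for every line $\ell\subset X$.
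\item In the range of either theorem, it is hyperbolic if $m\geq n+2\tau(L)-3$.
\end{enumerate}
\end{corollary}

Our proofs need very ampleness, so they do not give Conjecture \ref{conj} for all ample $L$. We also do not decide whether, for large $n$, Theorem \ref{main2} holds for all $m>n$.

We start from the variational method of Clemens, Ein and Voisin, which bounds the genus of a curve through quotients of a syzygy bundle. In place of positivity of $\mathcal T_X$, we use the subvariety swept out by the curves and control its canonical class by bend-and-break. This step refines the dimension count of Jovinelly, Lehmann and Riedl \cite{JLR25}. We then show that the syzygy bundle is very negative only along curves that lie on a scroll or a conic bundle of small degree. Such a curve lifts to a space of pointed lines or conics, where the variational method gives a better bound. The use of scrolls comes from Coskun and Riedl \cite{CR19,CR23}, and that of pointed lines from \cite{Voi96,Pac04,ClRa04}. Families of planes appear in \cite{LZ26,Seo26}.

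\smallskip
\noindent{\bf Organization.} Section \ref{prelim} treats families of rational curves and bend-and-break. Section \ref{positivity} estimates the slopes of syzygy bundles, and Section \ref{transition} turns the estimates into genus bounds. The results above are proved in Section \ref{proofs}. The ground field is $\mathbb C$.

\section{Preliminaries on hyperbolicity and rational curves}\label{prelim}

\subsection{Algebraic hyperbolicity}
A projective variety $Y$ with an ample line bundle $L$ is \emph{algebraically hyperbolic} if there is $\varepsilon>0$ with $2g(C)-2\geq\varepsilon\deg f^*L$ for all non-constant maps $f\colon C\to Y$ from smooth projective curves.

\begin{notation}
We fix a smooth projective variety $X$ of dimension $n\geq3$, a very ample $L$ and an integer $m\geq n+1$. Put $H=H^0(L)$, so that $X\subset\pp=\pp(H)$, and
\begin{gather*}
B=K_X+(n+1)L,\qquad d=m-n-1,\qquad E=K_X+mL=B+dL,\\
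V_j=H^0(B+jL),\qquad V=V_d.
\end{gather*}
For $f\colon C\to X$ we write $g=g(C)$, $D\cdot C=\deg f^*D$ and $h=L\cdot C$. We write $\alpha\gtrsim\beta$ if $\alpha\geq\beta-c(g+1)$ for a constant $c$ depending only on $(X,L,m)$.
\end{notation}

\begin{remark}\label{goal}
To prove that $Y\subset X$ is algebraically hyperbolic, it suffices to show $0\gtrsim h$ for all non-constant $f\colon C\to Y$. Indeed, this excludes $g\leq1$, since such curves have endomorphisms of arbitrarily large degree. For $g\geq2$ we have $g+1\leq\frac32(2g-2)$.
\end{remark}

\subsection{Restricting adjoint series}
By Kodaira vanishing, $B$ is a $0$-regular sheaf on $\pp$. Hence $B$ is globally generated and $V_{j+1}=H\cdot V_j$ for $j\geq0$. The next argument is in the style of \cite{GLP83}.

\begin{lemma}\label{res}
Let $\ff\supset\mathbb C$ be a field. Let $\Sigma\subset\pp_\ff$ be a complete intersection of dimension at most one, cut out by forms $q_i$ of degrees $a_i$. Put $a=\sum(a_i-1)$.
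\begin{enumerate}
\item The map $V_j\otimes\ff\to H^0(B(j)|_{\Sigma\cap X})$ is surjective for $j\geq a$.
\item Suppose that $\Sigma\cap X$ is finite, or that $\Sigma$ is a line or a conic in $X_\ff$. Then for $j>a$ the kernel is $\sum q_i\,(V_{j-a_i}\otimes\ff)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_\bullet$ be the Koszul complex of the $q_i$ tensored with $B(j)$. Its term $K_p$ is a sum of sheaves $B(t)$ with $t\geq j-a-p$. If $j\geq a$, then $H^p(K_p)=0$ for $p\geq1$, so $H^0(K_0)\to\mathbb H^0(K_\bullet)$ is onto. If $j>a$, then also $H^{p-1}(K_p)=0$ for $p\geq2$, so the kernel is the image of $H^0(K_1)$. The homology sheaves $\mathcal H_p$ are supported on $\Sigma\cap X$, which gives an exact sequence
\[
0\to H^1(\mathcal H_1)\to\mathbb H^0(K_\bullet)\to H^0(B(j)|_{\Sigma\cap X})\to0.
\]
This proves (1), and (2) when $\Sigma\cap X$ is finite.

If $\Sigma\subset X_\ff$, then $\mathcal H_1=N^\vee\otimes B(j)|_\Sigma$, where $N=N_{X/\pp}$. The bundle $N(-1)$ is globally generated with determinant $B$. So $N^\vee\otimes B(1)=\bigwedge^{\rank N-1}(N(-1))$ is globally generated. As $\Sigma$ has genus zero, $H^1(\mathcal H_1)=0$.
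\end{proof}

\subsection{Lines and conics}
For $\nu\in\{1,2\}$, a \emph{$\nu$-curve} is a smooth rational curve in $X$ of degree at most $\nu$. The $\nu$-curves form finitely many irreducible families.

\begin{proposition}\label{exist}
Let $d\geq4$. A general member of $|E|$ contains no $\nu$-curve if and only if every irreducible family of $\nu$-curves $R$ has dimension at most $E\cdot R$. In that case every $\nu$-curve satisfies
\begin{equation}\label{lower}
2E\cdot R\geq m\,L\cdot R+n-3.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{res}, $R$ imposes $E\cdot R+1$ conditions on $|E|$. This gives the ``if'' part.

Conversely, suppose that a general member contains no $\nu$-curve. Let $\mathcal M$ be a component of the Hilbert scheme containing a $\nu$-curve $R$. Put $b=\dim\mathcal M$ and $e=E\cdot R$. Deformation theory gives
\begin{equation}\label{def}
b\geq-K_X\cdot R+n-3=m\,L\cdot R-e+n-3,
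\end{equation}
so it suffices to prove $b\leq e$.

Suppose first that all members of $\mathcal M$ are smooth, which is automatic for lines, and that $b>e$. After a generically finite base change, $\mathcal M$ is smooth and projective and the universal curve $p\colon U\to\mathcal M$ has a section. Then $U=\pp(G)$ for a $\mathbb Q$-twisted bundle $G$ of rank two with tautological class $E/e$. Thus $G$ is nef, and $p_*E$ has the Chern classes of $\Sym^eG$. Write $c_i=c_i(G)$.

The class $c_1$ is a positive multiple of $c_1(p_*E)$. It is nef and big, because $V$ generates $p_*E$ and each curve is cut out by the sections of $E$ vanishing on it. A general element of $V$ gives a nowhere vanishing section of $p_*E$. Hence
\[
0=c_{e+1}(p_*E)=\Bigl(\frac e2c_1\Bigr)^{\epsilon}\prod_{0\leq i<e/2}\bigl(i(e-i)c_1^2+(e-2i)^2c_2\bigr),
\]
where $\epsilon$ is $1$ for even $e$ and $0$ for odd $e$. All top-degree monomials in $c_1$, $c_2$ and $c_1^2-c_2$ are non-negative, by Schur positivity for nef $\mathbb Q$-twisted bundles \cite[\S8.3]{Laz04}. Multiplying by $c_1^{b-e-1}$, we find $c_2c_1^{b-2}=0$, and then $c_2^ic_1^{b-2i}=0$ for all $i\geq1$. Therefore $(E/e)^{b+1}=c_1^b>0$ on $U$. So $U\to X$ is generically finite and $b\leq n-1$. Now \eqref{def} gives $e\geq m-2\geq b$, a contradiction.

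It remains to treat a family of conics with singular members. These form a divisor in $\mathcal M$. Take a component of this divisor, with general cycle $\ell_1+\ell_2$. The line $\ell_1$ moves in dimension at most $E\cdot\ell_1$. The lines of $X$ meeting $\ell_1$ depend on at most $n$ parameters, and the planar double structures on $\ell_1$ in $X$ on at most $n-2$. Since $E\cdot\ell_2\geq n+1$ by \eqref{lower} for lines, we get $b\leq E\cdot\ell_1+n+1\leq e$.
\end{proof}

\subsection{Bend-and-break with few lines and conics}

\begin{proposition}\label{bb}
Let $\nu\in\{1,2\}$, $\theta\geq0$ and $A=E-\theta L$. Assume:
\begin{enumerate}
\item[(i)] every irreducible family of $\nu$-curves $R$ has dimension at most $E\cdot R$;
\item[(ii)] $A\cdot R\geq L\cdot R+\nu\theta+3$ for every effective $1$-cycle $R\neq0$;
\item[(iii)] if such a cycle is not a single $\nu$-curve with multiplicity one, then either $A\cdot R\geq n+L\cdot R$, or $R$ is a conic and $A\cdot R\geq n+1$.
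\end{enumerate}
Then $\dim_{[f]}\Hom(C,X)\leq A\cdot C+g+2n+1$ for every $f\colon C\to X$.
\end{proposition}

\begin{proof}
For a line bundle $\mathcal L$ on $C$, let $Q(\mathcal L)$ be the projective scheme of non-zero linear maps $\varphi\colon H\to H^0(\mathcal L)$, up to scalar, that satisfy the equations of $X$. Each $\varphi$ has a base divisor $\Delta$ and defines a map $f$ with $f^*L=\mathcal L(-\Delta)$. Let $\mathcal H\subset Q(\mathcal L)$ be closed and irreducible, with general member $f$ free of base points. Fixing $f^*L$ costs at most $g$ conditions, so it suffices to show
\[
\dim\mathcal H\leq A\cdot f_*C+2n+1.
\]
We argue by induction on $\deg\mathcal L$. Note that $A$ is nef by (ii).

\emph{Breaking step.} Fix $c\in C$, and let $k\leq n$ be the dimension of the locus of the points $f(c)$ for general $f\in\mathcal H$. If $\dim\mathcal H=k$, we are done. Otherwise take a general point $x$ of this locus, and the closure of a component of $\{f(c)=x\}$. On this closure, $\varphi(c)=0$ is a single linear condition. Let $\mathcal H_1$ be a component of the resulting hyperplane section, so that $\dim\mathcal H_1=\dim\mathcal H-k-1$.

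A general member of $\mathcal H_1$ has a base divisor $\Delta\geq c$ and defines a map $f_1$. Approach it by a one-parameter family of maps with $f(c)=x$, and take the limit of the graphs. The limit is the graph of $f_1$ together with a connected vertical curve over each point of $\Delta$. The curve over $c$ contains $x$ and $f_1(c)$. So $f_*C\equiv f_{1*}C+R$ with $R$ effective and $L\cdot R=\deg\Delta$. Fixing $\Delta$ costs at most $L\cdot R-1$ conditions, and induction gives
\begin{equation}\label{step}
\dim\mathcal H\leq A\cdot f_*C+2n+1+(k+L\cdot R-A\cdot R).
\end{equation}
If $R$ is an integral curve, then $\Delta$ is supported at $c$ and is already fixed. In that case $L\cdot R$ may be replaced by $1$ in \eqref{step}. By (iii), we are done unless $R$ is a $\nu$-curve for the general member of $\mathcal H_1$.

\emph{Second step.} In the remaining case put $e=E\cdot R$. By (i), the pointed $\nu$-curves of $E$-degree $e$ depend on at most $e+1$ parameters. Since $x$ is general in a $k$-dimensional locus, those through $x$ sweep out a set of dimension at most $e+2-k$. So the locus of the points $f_1(c)$ has dimension $k_1\leq e+2-k$.

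Regard $\mathcal H_1$ as a subset of $Q(\mathcal L(-\Delta))$. If $\dim\mathcal H_1=k_1$, then $\dim\mathcal H\leq2n+1$. Otherwise the breaking step applied to $\mathcal H_1$ produces a cycle $R'\neq0$, and \eqref{step} for $\mathcal H_1$ yields
\[
\dim\mathcal H\leq A\cdot f_*C+2n+1+(k+k_1+1-A\cdot R)+(L\cdot R'-A\cdot R').
\]
The first bracket is at most $e+3-A\cdot R\leq\nu\theta+3$. We conclude by (ii).
\end{proof}

\section{Positivity of syzygy bundles along curves}\label{positivity}

Fix a non-constant map $f\colon C\to X$. Let $\ff=\mathbb C(C)$, and let $x\in X(\ff)$ be the point given by $f$. The syzygy bundles of $E$ and $L$ pull back to
\[
M=\ker(V\otimes\oo_C\to f^*E),\qquad M_1=\ker(H\otimes\oo_C\to f^*L).
\]

\subsection{Preliminaries on slopes}
For a coherent sheaf $\mathcal F$ on $C$, write $\mathcal F\succeq\lambda$ if every non-zero quotient bundle has slope at least $\lambda$. This property passes to quotients, to extensions, and to sheaves of the same rank containing $\mathcal F$. Such bounds add under tensor products. Let $\mu_1\leq\mu_2\leq\cdots$ be the Harder--Narasimhan slopes of a bundle, repeated according to rank. We use three standard facts.
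\begin{itemize}
\item A quotient of rank $r$ has degree at least $\mu_1+\dots+\mu_r$.
\item If a subsheaf of corank less than $i$ is $\succeq\lambda$, then $\mu_i\geq\lambda$.
\item By Riemann--Roch, a bundle of slope $\mu$ has a line subbundle of degree at least $\mu-g$.
\end{itemize}

The kernel of $V\otimes\oo_\pp\to E$ is $1$-regular, so $M\succeq-h$. For $d\geq1$, Lemma \ref{res} with $\Sigma=x$ shows that $M_1\otimes V_{d-1}\to M$ is generically onto. Thus $M_1\succeq-\lambda$ implies $M\succeq-\lambda$.

\begin{lemma}\label{eqs}
Let $\mathcal I_k\subset\Sym^{b_k}H\otimes\oo_C$, with $b_k\leq d$, be subsheaves of forms vanishing at $x$, and suppose $\mathcal I_k\succeq-\lambda$. Then $M_0=\sum\mathcal I_k\cdot V_{d-b_k}\subset M$ satisfies $M_0\succeq-\lambda$.

Suppose further that the generic fiber of $M_0$ contains $\sum q_iV_{d-a_i}$, where the forms $q_i$ have degrees $a_i$ with $\sum(a_i-1)<d$ and cut out a complete intersection of finite length $c$. Then $\mu_i(M)\geq-\lambda$ for $i\geq c$.
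\end{lemma}

\begin{proof}
The sheaf $M_0$ is a quotient of a direct sum of copies of the $\mathcal I_k$. By Lemma \ref{res}, its corank is at most $c$ in $V\otimes\oo_C$, hence less than $c$ in $M$.
\end{proof}

\begin{construction}\label{con}
Given $\lambda>0$, let $M'\subset M_1$ be the largest Harder--Narasimhan piece with $M'\succeq-\lambda$. Put
\[
S=(H\otimes\oo_C)/M',\qquad\sigma=\deg S\geq0.
\]
Then $\pp(S)\subset C\times\pp$ is a family of linear spaces containing the graph of $f$. The kernel $M_1/M'$ of $S\to f^*L$ has degree $\sigma-h$, and all its slopes are less than $-\lambda$. So
\begin{equation}\label{rk}
\sigma<h-(\rank S-1)\lambda\qquad\text{if }\rank S\geq2.
\end{equation}
Also $M'\succeq-\sigma$, because its subsheaves have non-positive degree.

When a subsheaf of $\Sym^bS$ is used in Lemma \ref{eqs}, we mean its preimage in $\Sym^bH\otimes\oo_C$, which is an extension of it by a quotient of $M'\otimes\Sym^{b-1}H$. We treat forms taken modulo a further equation in the same way. Thus any slope bound shared by $M'$ and the equations holds for the preimages.

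We single out two situations.
\begin{itemize}
\item In the \emph{line case} ($\nu=1$), $S$ has rank two. Put $Z=\pp(S)$ and $\xi=\sigma$.
\item In the \emph{conic case} ($\nu=2$), $S$ has rank three, and we are given a line subbundle $\mathcal Q\subset\Sym^2S$ of degree $-\eta$ that defines a smooth conic through $x$ over $\ff$. Let $Z\subset\pp(S)$ be its zero scheme, and put $\xi=\max\{\sigma,\eta\}$.
\end{itemize}
In the conic case the discriminant $\mathcal Q^3\to(\det S)^2$ is non-zero, so
\begin{equation}\label{disc}
2\sigma+3\eta\geq0.
\end{equation}
In both cases $\Sigma$ denotes the generic fiber of $p\colon Z\to C$. If $\Sigma\subset X_\ff$, we put $e=E\cdot\Sigma$. Only finitely many values of $e$ occur.
\end{construction}

\subsection{Slopes of the syzygy bundle}

\begin{proposition}\label{lineslopes}
In the line case, if $d\geq7$, then
\[
\mu_i(M)\geq-\max\{\sigma,\ h-\min(i,4)\,\sigma\}\qquad\text{for all }i.
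\]
\end{proposition}

\begin{proof}
We may assume $i\leq4$. The line bundle $\mathcal A=M_1/M'$ has degree $\sigma-h$. If $S$ is unstable, let $w\subset S$ be the destabilizing line bundle and put $\mathcal G=\mathcal A\cdot w^{i-1}\cdot\Sym^{i-1}S$. Otherwise let $w$ be any line subbundle and put $\mathcal G=\mathcal A\cdot\Sym^{2i-2}S$. In both cases $\mathcal G\succeq i\sigma-h$. Modulo $M'\cdot V_{d-1}$, the sheaf $\mathcal G\cdot V_{d-2i+1}$ contains $\mathcal Aw^{i-1}\cdot V_{d-i}$. Apply Lemma \ref{eqs} to $M'$ and $\mathcal G$, with $c=i$.
\end{proof}

\begin{proposition}\label{tri}
Let $2\leq j\leq d-2$ be an integer, and take $\lambda=h/3+g$ in Construction \ref{con}. Then at least one of the following holds:
\begin{enumerate}
\item every quotient $\mathcal F$ of $M$ of rank at most $n-2$ satisfies
\[
\deg\mathcal F\gtrsim-\Bigl(\frac{n-2}3+j+\frac n{9j-3}\Bigr)h;
\]
\item we are in the line case and $\sigma<\frac{4h}{3j}$;
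\item for some $\mathcal Q$ we are in the conic case and $\xi<\frac{2h}{3(j-1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{rk}, $\rank S\leq3$. If $\rank S=1$, then $M\succeq-\lambda$ and (1) holds.

Let $\rank S=2$ and $\sigma\geq\frac{4h}{3j}$. The kernel of $\Sym^jS\to f^*L^j$ has slope $-h+(j+1)\sigma/2\geq-h/3$, so it has a line subbundle of degree at least $-\lambda$. Lemma \ref{eqs} gives $\mu_i(M)\geq-\lambda$ for $i\geq j$. Since $M\succeq-h$, (1) holds.

Now let $\rank S=3$. Then $\sigma<h/3$, and both slopes of $M_1/M'$ exceed $-2h/3$. Hence $M\succeq-2h/3$.

Choose a three-dimensional subspace $H_0\subset H$ that generates $S$ generically. The kernel of $\Sym^3H_0\otimes\oo_C\to f^*L^3$ has rank $9$ and degree at least $-3h$. So it has a line subbundle of degree at least $-\lambda$. Factor the corresponding cubic form over $\ff$. Each factor spans a line subbundle of a trivial bundle. The degrees of these subbundles are non-positive, and their sum is at least $-\lambda$. Take an irreducible factor vanishing at $x$, say a form of degree $a$. It spans a line subbundle $\mathcal Q\subset\Sym^aS$ of degree $-\eta\geq-\lambda$. We have $a\neq1$, since the slopes of $M_1/M'$ are less than $-\lambda$. Put
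\[
\mathcal R=\Sym^jS/\mathcal Q\cdot\Sym^{j-a}S,\qquad\mathcal R'=\ker(\mathcal R\to f^*L^j).
\]
Since $\mathcal Q$ is irreducible, any line subbundle of $\mathcal R'$ cuts out, together with $M'$ and $\mathcal Q$, a complete intersection of length $aj$.

If $a=3$, then $\mathcal R$ has rank $3j$ and non-negative degree. So $\mathcal R'$ has slope at least $-\bigl(\frac13+\frac1{9j-3}\bigr)h$. By Lemma \ref{eqs}, $\mu_i(M)\gtrsim-\bigl(\frac13+\frac1{9j-3}\bigr)h$ for $i\geq3j$. With $M\succeq-2h/3$, this gives (1).

If $a=2$, the conic is smooth. Otherwise it would be a pair of conjugate lines meeting at $x$, and $\mathcal Q$ would lie in $\Sym^2(M_1/M')$, whose slopes are less than $-2\lambda$. Now $\mathcal R$ has rank $2j+1$, and by \eqref{disc}
\[
\deg\mathcal R=j^2\sigma+\tbinom j2\eta\geq\tbinom j2\xi.
\]
If (3) fails, then $\mathcal R'$ has slope at least $-h/2+(j-1)\xi/4\geq-h/3$. So $\mu_i(M)\geq-\lambda$ for $i\geq2j$, and (1) holds.
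\end{proof}

\subsection{Quotients supported on lines and conics}
Let $d\geq2$, and suppose we are in the line case or the conic case. Let $M_0\subset M$ be the sheaf of Lemma \ref{eqs} generated by $M'$ and, for conics, by $\mathcal Q$. Then $M_0\succeq-\xi$. By Lemma \ref{res}, its generic fiber is the space of sections vanishing on $\Sigma\cap X$.

\begin{proposition}\label{quot}
Let $W_1$ be a quotient bundle of $(V\otimes\oo_C)/M_0$ of rank $\rho+1$, through which the evaluation map to $f^*E$ factors.
\begin{enumerate}
\item If $\Sigma\not\subset X_\ff$, then $\deg W_1\geq\max\{(d+1-\nu)h,\ E\cdot C-\rho h\}$.
\item Suppose that $\Sigma\subset X_\ff$, and that some $s\in V$ with $s|_\Sigma\neq0$ maps to zero in $W_1$. Then
\[
\deg W_1\gtrsim
\begin{cases}
\max\{e-\rho,\frac{e+1}2\}\,(h-\frac\sigma2)&\text{in the line case,}\\[2pt]
\frac e4\,(h-6\xi)&\text{in the conic case.}
\end{cases}
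\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The second bound follows from $M\succeq-h$. For the first, choose $z\in H$ vanishing at no point of the finite scheme $\Sigma\cap X$. By Lemma \ref{res}, $z^{d+1-\nu}V_{\nu-1}$ generates a subsheaf $W'\subset W_1$ of full rank, and $\deg W'\geq0$. The torsion sheaf $W_1/W'$ surjects onto the restriction of $f^*E$ to the divisor of $f^*z^{d+1-\nu}$. So its length is at least $(d+1-\nu)h$.

(2) Here $Z\subset C\times X$ is an integral Gorenstein surface containing the graph $\Gamma$ of $f$. If $F$ is a fiber of $p$, then
\[
K_{Z/C}\equiv(\nu-3)L+\kappa F,
\]
where $\kappa=\sigma$ for lines and $\kappa=\sigma+\eta\in[0,2\xi]$ for conics.

The bundle $\mathcal E=p_*(E|_Z)$ has rank $e+1$. By Lemma \ref{res} it is generated by $V$, and $W_1$ is a quotient of it. Put $\mu=(E|_Z)^2/e$. A line subbundle of $\mathcal E$ of degree $l$ gives an effective divisor in the class $E-lF$, so $l\leq\mu$ because $E$ is nef. Hence every subsheaf of $\mathcal E$ has slope at most $\mu+g$. Riemann--Roch gives $\deg\mathcal E=\frac12E\cdot(E-K_{Z/C})$, and therefore
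\begin{equation}\label{degE}
\deg\mathcal E=\tfrac{e+1}2\,\mu\ \text{ for lines},\qquad\deg\mathcal E\geq\tfrac e2(\mu-\kappa)\ \text{ for conics}.
\end{equation}

By duality there is an exact sequence
\[
0\to\oo_Z\to\mathcal Hom(\mathcal I_\Gamma,\oo_Z)\to\omega_{Z/C}^{-1}|_\Gamma\to0.
\]
Since $R^1p_*\oo_Z=0$, the direct image of the middle term has rank two and slope
\[
\delta=-\tfrac12K_{Z/C}\cdot\Gamma=\tfrac12\bigl((3-\nu)h-\kappa\bigr).
\]
Let $\mathcal D$ be a line subbundle of this direct image of degree at least $\delta-g$.

The kernel $\mathcal K$ of $\mathcal E\to W_1$ has rank $t=e-\rho$ and lies in $p_*(\mathcal I_\Gamma\otimes E)$. So multiplication gives an injection $\mathcal K\otimes\mathcal D\hookrightarrow\mathcal E$. Its cokernel has non-negative degree, and its image has slope at most $\mu+g$. These two facts give
\[
\deg W_1\gtrsim t\delta,\qquad\deg W_1\gtrsim\deg\mathcal E-t(\mu-\delta).
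\]
Moreover $s$ is a non-zero section of $\mathcal K$. So $\mathcal D$ embeds in $\mathcal E$, and $\mu\gtrsim\delta$.

For lines, use the first bound if $t\geq\frac{e+1}2$, and the second with \eqref{degE} otherwise. For conics we may assume $\delta\geq\kappa$, since otherwise $h<6\xi$ and there is nothing to prove. Splitting in the same way at $t=e/2$ gives $\deg W_1\gtrsim\frac e2(\delta-\kappa)\geq\frac e4(h-6\xi)$.
\end{proof}

\section{From positivity of syzygy bundles to genus bounds}\label{transition}

Let $k_0\subset\mathbb C$ be a countable algebraically closed field over which $X$ and $L$ are defined. Fix $s\in V$ whose coordinates are algebraically independent over $k_0$, and let $Y$ be its zero divisor. A very general member of $|E|$ has this form. If a general member contains no $\nu$-curve, then neither does $Y$.

\subsection{Versal families}
The following is the construction of \cite{Cle86,Ein88,Voi96}, carried out on the variety swept out by the curves.

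\begin{proposition}\label{versal}
Let $P\to X$ be a morphism of projective schemes defined over $k_0$. Let $\gamma\colon C\to P$ lift a non-constant map $f\colon C\to Y$. Then $\gamma$ lifts to a resolution $T$ of a subvariety of $P$, both defined over $k_0$, with the following properties.
\begin{enumerate}
\item The image of $C$ lies in no proper closed subset of $T$ defined over $k_0$.
\item The evaluation map $V\otimes\oo_C\to f^*E$ factors through a quotient bundle $W$ in which $s$ maps to zero, such that
\[
\rank W\leq\dim T-1,\qquad2g-2\geq K_T\cdot C+\deg W.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Spread out $(C,\gamma,s)$ over a smooth $k_0$-variety $\mathcal B$. We get a smooth projective family of curves $\mathcal C\to\mathcal B$ and morphisms $\mathcal C\to P$ and $\mathbf s\colon\mathcal B\to V$, with $\mathbf s(b')$ vanishing on $\mathcal C_{b'}$ for all $b'$. The given data form the fiber over a complex point $b$ that is generic over $k_0$. By the choice of $s$, the map $\mathbf s$ is dominant, so $d\mathbf s\colon T_b\mathcal B\to V$ is onto.

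Let $T$ resolve the closure of the image of $\mathcal C$ in $P$. The indeterminacy locus of $\mathcal C\dashrightarrow T$ has codimension at least two and is defined over $k_0$, so it misses $C=\mathcal C_b$. Every dense open subset of $\mathcal C$ defined over $k_0$ meets $C$. This gives (1).

Let $N$ be $\mathcal T_T|_C/\mathcal T_C$ modulo torsion. Then $\deg N\leq2g-2-K_T\cdot C$. By generic smoothness, the deformation map $\alpha\colon T_b\mathcal B\otimes\oo_C\to N$ is generically onto. The differential of $s$ induces a map $ds\colon N\to f^*E$. Differentiating the vanishing of $\mathbf s$ on $\mathcal C$ gives $ds\circ\alpha=-\mathrm{ev}\circ d\mathbf s$.

Choose a complement of $\mathbb Cs$ in $V$ and lift it to $T_b\mathcal B$. Define $V\otimes\oo_C\to N$ as $-\alpha$ on this complement and as zero on $s$. Its composite with $ds$ is the evaluation map. Let $W$ be its image. As $N/W$ is generically generated by global sections, $\deg W\leq\deg N$.
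\end{proof}

\subsection{The basic inequalities}
We apply Proposition \ref{versal} first to $X$, and then to spaces of pointed lines and conics.

\begin{theorem}\label{direct}
Under the hypotheses of Proposition \ref{bb}, for every non-constant $f\colon C\to Y$ there is a quotient $\mathcal F$ of $M$ of rank at most $n-2$ with $0\gtrsim\theta h+\deg\mathcal F$.
\end{theorem}

\begin{proof}
Take $P=X$ and $\mathcal F=\ker(W\to f^*E)$. The curve $C$ meets the locus where $T$ maps isomorphically onto its image. So $\Hom(C,T)\to\Hom(C,X)$ is injective near the given map. By \cite[II.1.2]{Kol96} and Proposition \ref{bb},
\[
-K_T\cdot C+(1-g)\dim T\leq E\cdot C-\theta h+g+2n+1.
\]
Combine this with $2g-2\geq K_T\cdot C+E\cdot C+\deg\mathcal F$.
\end{proof}

\begin{theorem}\label{lift}
Let $d\geq2$, and suppose that $f\colon C\to Y$ is in the line case or the conic case. Then there is a bundle $W_1$ as in Proposition \ref{quot}, in which $s$ maps to zero, such that
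\[
0\gtrsim
\begin{cases}
\deg W_1-2h-(3n-3-\rho)\sigma&\text{in the line case,}\\
\deg W_1-h-(4n+7)\xi&\text{in the conic case.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Choose a general subspace of $H$ of dimension $n+1$, defined over $k_0$. It gives a finite map $X\to\pp^n$. It also generates $S$, since $n+1>\rank S$. So $Z$ projects to a family of lines or conics in $\pp^n$, pointed by $f$.

In the line case let $U$ be the variety of pointed lines in $\pp^n$. It is a $\pp^1$-bundle over the Grassmannian, so
\[
\dim U=2n-1,\qquad-K_U\cdot C=(n+1)\sigma+(2h-\sigma)=2h+n\sigma.
\]
In the conic case let $U$ parametrize a plane in $\pp^n$, a point on it, and a possibly singular conic in the plane through the point. This is a smooth variety of dimension $3n$. It is a divisor in the fiber product, over the Grassmannian, of the universal plane and the bundle of conics. Adjunction gives
\[
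-K_U\cdot C=(n+1)\sigma+(3h-\sigma)+(4\sigma+6\eta)-(2h+\eta)\leq h+(n+9)\xi.
\]
In both cases $C$ meets an open orbit of $\mathrm{PGL}_{n+1}$, so $\mathcal T_U|_C$ is generically generated by global sections.

Apply Proposition \ref{versal} with $P=X\times_{\pp^n}U$. The map $T\to U$ is generically finite onto its image, so $\mathcal T_T|_C\to\mathcal T_U|_C$ is injective by property (1). Hence $K_T\cdot C\geq K_U\cdot C$.

Let $W_0\subset W$ be the saturation of the image of $M_0$, and put $W_1=W/W_0$. Then $W_0\succeq-\xi$ and $\rank W_0\leq\dim U-2-\rho$. So
\[
2g-2\geq K_U\cdot C+\deg W_1-(\dim U-2-\rho)\xi,
\]
which gives both inequalities.
\end{proof}

\begin{corollary}\label{inX}
Let $d\geq2$, and suppose that $Y$ contains no line. In the line case, assume $\Sigma\subset X_\ff$, $e\geq n+3$ and $u=\sigma/h\leq1/2$. Then $0\gtrsim\psi_e(u)h$, where
\[
\psi_e(u)=\tfrac{e+1}2\bigl(1-\tfrac32u\bigr)-2-(2e-12)u.
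\]
The function $\psi_e$ is decreasing, and $\psi_e(1/6)=(e+9)/24>0$.
\end{corollary}

\begin{proof}
We have $s|_\Sigma\neq0$. With $t=e-\rho$, Theorem \ref{lift} and Proposition \ref{quot}(2) give
\[
0\gtrsim\Bigl(\max\{t,\tfrac{e+1}2\}\bigl(1-\tfrac u2\bigr)-tu-2-(3n-3-e)u\Bigr)h.
\]
It remains to note that $3n-3-e\leq2e-12$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

In both theorems, (1) implies (2), and (2) is equivalent to (3) by Proposition \ref{exist}. So we assume (2) and (3). By Remark \ref{goal}, we must show $0\gtrsim h$ for every non-constant $f\colon C\to Y$.

\subsection{Hyperbolicity in the absence of lines}

\begin{proof}[Proof of Theorem \ref{main1}]
Here $d\geq\max\{7,n/2-1\}$. If $(X,L)=(\pp^n,\oo(2))$, replace $(L,m)$ by $(\oo(1),2m)$. The system is unchanged and has degree at least $2n-1$, so (2) and (3) still hold. Thus we may exclude this pair.

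\emph{Step 1: Proposition \ref{bb} applies with $\nu=1$ and $\theta=\frac{n-1}2$.} By \eqref{lower}, every line has $E\cdot\ell\geq n+3$.

Take a $K_X$-negative extremal ray, and a rational curve $R$ in it with $-K_X\cdot R$ minimal. Then $-K_X\cdot R\leq n+1$. Equality forces Picard number one by \cite{Wis91}, and then $X\cong\pp^n$ by \cite{CMSB02}. So either $R$ is a line, or $-K_X\cdot R\leq\frac n2L\cdot R$. Since $m-\frac n2\geq\max\{n,\theta+4\}$, the cone theorem shows that $E-\max\{n,\theta+4\}L$ is nef. Equivalently, $A-\max\{\theta+1,4\}L$ is nef.

Let $R\neq0$ be an effective $1$-cycle of degree $r$. If $r=1$, then $A\cdot R\geq\theta+4$. If $r\geq2$, then $A\cdot R\geq\theta+1+4(r-1)\geq r+\theta+3$. This proves (ii). For (iii), a conic has $A\cdot R\geq n+1$, and a sum of two lines has $A\cdot R\geq n+7$. If $r\geq3$, then $A\cdot R\geq r(n+1)/2\geq n+r$.

\emph{Step 2: large $\sigma$.} Take $\lambda=h/2$ in Construction \ref{con}. By \eqref{rk}, $\rank S\leq2$. If $\rank S=1$, then $M\succeq-h/2$, and Theorem \ref{direct} gives $0\gtrsim h/2$.

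Otherwise we are in the line case, with $u=\sigma/h<1/2$. Proposition \ref{lineslopes} and Theorem \ref{direct} give
\[
0\gtrsim(\theta-\Phi(u))h,\qquad\Phi(u)=\sum_{i=1}^{n-2}\max\{u,\ 1-\min(i,4)u\}.
\]
Put $u_0=0$ for $n=3$, $u_0=\frac16$ for $n=4$, and $u_0=\frac{n-3}{8n-28}$ for $n\geq5$. Then $u_0\leq\frac16$, $\Phi(u_0)=\theta$ and $\Phi(\frac12)=\theta-\frac12$. As $\Phi$ is convex, $\theta-\Phi(u)\geq u-u_0$ on $[u_0,\frac12]$. So for any fixed $\varepsilon>0$ we get $0\gtrsim h$ whenever $u\geq u_0+\varepsilon$.

\emph{Step 3: small $\sigma$.} If $\Sigma\subset X_\ff$, then Corollary \ref{inX} gives $0\gtrsim\psi_e(u)h$, and $\psi_e(u_0)>0$.

If $\Sigma\not\subset X_\ff$, then Proposition \ref{quot}(1) and $E\cdot C\geq nh$ give
\[
\deg W_1\geq\bigl((1-u)d+u(n-\rho)\bigr)h.
\]
By Theorem \ref{lift}, $0\gtrsim\chi(u)h$, where $\chi(u)=(1-u)d-2-(2n-3)u$. We claim that $\chi(u_0)>0$. This is clear for $n\leq4$. For $n\geq5$,
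\[
(8n-28)\chi(u_0)=(7n-25)d-(2n^2+7n-47).
\]
For $5\leq n\leq16$, the bound $d\geq7$ makes this at least $-2n^2+42n-128\geq32$. For $n\geq16$, the bound $d\geq n/2-1$ makes it at least $\frac12(3n^2-53n+144)\geq32$.

The finitely many decreasing functions $\chi$ and $\psi_e$ are therefore positive on $[0,u_0+\varepsilon]$ for some $\varepsilon>0$. So $0\gtrsim h$ for $u\leq u_0+\varepsilon$ as well.
\end{proof}

\subsection{Hyperbolicity in the absence of lines and conics}

\begin{proof}[Proof of Theorem \ref{main2}]
If $m\geq3n/2$, then Theorem \ref{main1} applies. So we may assume $n>256$. We have $d\geq8\sqrt n-1$. Put $j=\lceil\sqrt n\,\rceil\geq17$.

\emph{Step 1: Proposition \ref{bb} applies with $\nu=2$ and $\theta=\frac n3+\frac d6-2$.} By \eqref{lower}, lines have $E$-degree at least $n-1+\frac d2$, and conics at least $\frac{3n-1}2+d$. A rational curve with $-K_X\cdot R\leq n+1$ and $L\cdot R\geq3$ has $E\cdot R\geq(\frac{2n}3+d)L\cdot R$. By the cone theorem, $E-(\frac{2n}3+\frac d2-1)L$ is nef.

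Thus an effective $1$-cycle of degree $r$ has $A\cdot R\geq r+r(n+d)/3$. This gives (ii) for $r\geq2$ and (iii) for $r\geq3$. A line has $A\cdot\ell\geq(2n+d)/3+1$, which gives the remaining cases.

\emph{Step 2: the three cases of Proposition \ref{tri}.} In case (1), Theorem \ref{direct} gives $0\gtrsim h$, because
\[
\theta-\frac{n-2}3-j-\frac n{9j-3}\geq\frac43\sqrt n-\frac32-(\sqrt n+1)-\frac{\sqrt n}8=\frac5{24}\sqrt n-\frac52>0.
\]

In case (2), $\sigma/h<\frac4{3j}<\frac16$. If $\Sigma\subset X_\ff$, then Corollary \ref{inX} gives $0\gtrsim h$. Otherwise Theorem \ref{lift} and Proposition \ref{quot}(1) give
\[
0\gtrsim(d-2)h-3n\sigma\geq(4\sqrt n-3)h.
\]

In case (3), $\xi/h<\frac2{3(j-1)}\leq\frac1{24}$. Since $j-1\geq\frac{16}{17}\sqrt n$, we also have $(4n+7)\xi\leq3\sqrt n\,h$. We use Theorem \ref{lift} and Proposition \ref{quot} again. If $\Sigma\not\subset X_\ff$, then
\[
0\gtrsim(d-2)h-(4n+7)\xi\geq(5\sqrt n-3)h.
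\]
If $\Sigma\subset X_\ff$, then $s|_\Sigma\neq0$ because $Y$ contains no conic, and $e\geq3n/2$. So
\[
0\gtrsim\Bigl(\frac{3n}8\cdot\frac34-1-\frac{4n+7}{24}\Bigr)h=\frac{11n-124}{96}\,h.
\]
In every case $0\gtrsim h$.
\end{proof}

\subsection{Numerical consequences}

\begin{proof}[Proof of Corollary \ref{cor1}]
For $n\geq5$ we have $3n-1\geq\max\{3n/2,n+8\}$. A line is determined by a point and a tangent direction, so a family of lines on $X$ has dimension at most $2n-2$. As $B$ is nef, $E\cdot\ell\geq d\geq2n-2$. Apply Theorem \ref{main1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
For (1), apply Proposition \ref{versal} with $P=X$. The bundle $\mathcal T_T|_C$ embeds in the nef bundle $f^*\mathcal T_X$, so $K_T\cdot C\geq K_X\cdot C$. Since $M\succeq-h$,
\[
2g-2\geq(K_X+E)\cdot C-(n-2)h\geq(m-n+2-2\tau(L))h.
\]

For (2) and (3), lines and conics are unobstructed, so they move in dimension exactly $-K_X\cdot R+n-3$. Condition (3) of the theorems then reads $m\,L\cdot R\geq n-3-2K_X\cdot R$. This holds when $m\geq n+2\tau(L)-3$.
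\end{proof}

\begin{remark}
The proof of (1) uses only the nefness of $f^*\mathcal T_X$. So regularity can also be dropped from the pseudo-nef and almost nef versions of \cite[Theorem 1.2]{IMRY}.
\end{remark}

\end{document}
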